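\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Nine Families of Polyhedral Legendre Functions\\ and the Zeros of Their Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit formulas are obtained for all associated Legendre functions with tetrahedral, octahedral, or icosahedral monodromy. These form nine doubly indexed families, of which two, and two lines in a third, were evaluated by Maier. In all nine, the function of the first kind is given parametrically as a product of powers times a single polynomial with rational coefficients. The degree and leading coefficient of each polynomial are determined, and its recurrences are solved in finite terms. Together with three classical cases, the formulas exhaust the elementary Legendre functions. Expressions in radicals exist in exactly three of the nine families. When the degree and order grow in any limiting ratio, all zeros of the polynomials approach an explicit graph, which in the Platonic cases comes from a truncated polyhedron. Their limiting density is computed.

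\smallskip\noindent
\textbf{Keywords} Associated Legendre function $\cdot$ Algebraic function $\cdot$ Heine--Stieltjes polynomial $\cdot$ Zero distribution

\noindent
\textbf{Mathematics Subject Classification} 33C45 $\cdot$ 33C47 $\cdot$ 33C05 $\cdot$ 30C15
\end{abstract}

\section{Introduction}
\label{sec:intro}

The associated Legendre function $P_\nu^\mu(z)$, $z>1$, and the Ferrers function $\mathrm{P}_\nu^\mu(z)$, $-1<z<1$, reduce to elementary functions in three familiar situations: when the degree $\nu$ is an integer, when the order $\mu$ is half an odd integer, and when $\nu+\mu$ or $\mu-\nu-1$ is a non-negative integer. Less familiar reductions come from Schwarz's list of algebraic hypergeometric functions~\cite{Schwarz}. Write $\lambda=\nu+\frac12$, and call $(\lambda,\mu)$ \emph{polyhedral} if, up to order, signs, and the addition of integers, it is one of
\begin{equation}
\label{eq:pairs}
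(\tfrac13,\tfrac13),\qquad(\tfrac13,\tfrac14),\qquad(\tfrac13,\tfrac15),\qquad(\tfrac13,\tfrac25),\qquad(\tfrac25,\tfrac15).
\end{equation}
Degree and order play different roles, so these five pairs give nine families of Legendre functions.

Maier~\cite{Maier} evaluated the families $(\frac13,\frac14)$ and $(\frac14,\frac13)$ in terms of `octahedral' rational functions $r_n^m$, $(n,m)\in\ZZ^2$, whose degrees, leading coefficients, denominators, and recurrences he determined. In the family $(\frac13,\frac13)$ his formulas cover the lines $\mu=\pm\lambda$. The six icosahedral families, in which the denominator $5$ occurs, were not treated.

In this paper, all nine families are evaluated for all degrees and orders, by one method. A first icosahedral example is
\begin{gather}
\label{eq:example}
P_{-\frac16+n}^{\frac15+m}\Bigl(\sqrt{1-1728\,uv^5/w^3}\,\Bigr)
=\frac{2^{\frac15+m}}{\Gamma(\frac45-m)}\,(-1728\,uv^5)^{-\frac1{10}-\frac m2}\,w^{\frac14-\frac{3n}2}\,r_n^m(u),\\
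v=1-11u-u^2,\qquad w=1+228u+494u^2-228u^3+u^4,\nonumber
\end{gather}
in which $(n,m)\in\ZZ^2$, and $u$ runs from $0$ to the nearest negative zero of $w$. Here $r_0^0=1$, and for $n,m\ge0$, $r_n^m$ is a polynomial of degree $6n+5m$. The general result is Theorem~\ref{thm:main}. The polynomials in it are described in Theorem~\ref{thm:structure}, and are written as finite sums, free of recursion, in Theorem~\ref{thm:closed}.

This cannot be extended in either of two natural directions. There are no further elementary Legendre functions (Theorem~\ref{thm:complete}). And although the whole family $(\frac13,\frac13)$ can be expressed in radicals, no icosahedral function admits a radical or trigonometric formula of the kind found in~\cite{Maier} (Theorems \ref{thm:tet} and~\ref{thm:radicals}).

The zeros of the polynomials are located in Theorem~\ref{thm:zeros}, which appears to be new even in the octahedral case. For the polynomials in~(\ref{eq:example}), suppose that $n,m\to\infty$ with $m/n$ tending to a limit in $(0,1)$. The zeros of $r_n^m(t^5)$ then gather on the edges of a curvilinear truncated icosahedron drawn on the $t$-sphere. They have positive density on every edge, except on the five that surround $t=\infty$.

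Several ingredients come from earlier work. The parametrizations derive from Klein's polyhedral invariants~\cite{Klein}, and all six of those used below are among the Darboux coverings of Vid\=unas~\cite{Vidunas}. He evaluated two hypergeometric functions of each Schwarz type, including most of the initial cases in Table~\ref{tab:rows}, and observed that any other can be reached through contiguous relations. Ochiai and Yoshida~\cite{OY} attached triply indexed polynomials to the polyhedral hypergeometric equations, and the octahedral polynomials are specializations of theirs. The icosahedral polynomials with $n=0$ occur in Kaneko's work on modular forms~\cite{Kaneko}. The contribution here is therefore not the existence of such polynomials. It is their exact form and closed expression on the entire lattice in every family, together with the asymptotics of their zeros. The closed expression rests on an idea of Ebisu~\cite{Ebisu}, who wrote the coefficients of three-term relations as sums of products of hypergeometric series. Limit distributions of the zeros of Heine--Stieltjes polynomials are known in general to lie on trajectories of quadratic differentials~\cite{MFR}. For the present polynomials, we identify the differential and the trajectories that carry the zeros.

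Section~\ref{sec:prelim} fixes notation and constructs ladder operators. The results on the polynomials are stated in \S\,\ref{sec:formulas}, and the Legendre formulas are deduced from them. Radicals and completeness are the subject of \S\,\ref{sec:radicals}. The deferred proofs are given in \S\,\ref{sec:proofs}, and the zeros are studied in \S\,\ref{sec:zeros}.

\section{Preliminaries}
\label{sec:prelim}

The symbol $\PP_\nu^\mu(z)$ will mean $P_\nu^\mu(z)$ if $z>1$, and $\mathrm P_\nu^\mu(z)$ if $-1<z<1$. It is unchanged by $\lambda\mapsto-\lambda$, and it satisfies
\begin{equation}
\label{eq:legendre}
\bigl[(1-z^2)p'\bigr]'+\Bigl[\lambda^2-\tfrac14-\frac{\mu^2}{1-z^2}\Bigr]p=0 .
\end{equation}
Let $(d)_j=\Gamma(d+j)/\Gamma(d)$ for $j\in\ZZ$, and put $\delta=\lambda+\mu-\frac12$, $\bar\delta=\lambda-\mu+\frac12$. Define
\[
F_{\lambda,\mu}(x)={}_2F_1\Bigl(-\frac\delta2,\frac{1-\delta}2;1-\mu;x\Bigr)=\sum_{j\ge0}f_j(\lambda,\mu)\,x^j,
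\qquad f_j(\lambda,\mu)=\frac{(-\delta)_{2j}}{4^j\,j!\,(1-\mu)_j}.
\]
Then near $z=1$, by \cite[Chap.~III]{Erdelyi},
\begin{equation}
\label{eq:rep}
\PP_\nu^\mu(z)=\frac{2^\mu}{\Gamma(1-\mu)}\,|z^2-1|^{-\mu/2}\,z^{\delta}\,F_{\lambda,\mu}(1-z^{-2}).
\end{equation}

Let $\cE_{\lambda,\mu}$ be the Gauss equation of $F_{\lambda,\mu}$. Its exponents at $x=0,1,\infty$ are $\{0,\mu\}$, $\{0,\lambda\}$, $\{-\frac\delta2,\frac{1-\delta}2\}$, and a second solution is $x^\mu F_{\lambda,-\mu}$. The substitution $x\mapsto1-x$ takes it to $\cE_{\mu,\lambda}$. Its solutions $y$ correspond to those of~(\ref{eq:legendre}) by
\begin{equation}
\label{eq:py}
p=x^{-\mu/2}(1-x)^{1/4-\lambda/2}\,y,\qquad x=1-z^{-2}.
\end{equation}
Euler's transformation reads $F_{\lambda,\mu}=(1-x)^\lambda F_{-\lambda,\mu}$.

Suppose that $(\lambda,\mu)$ is polyhedral. By Schwarz's theorem, the monodromy of $\cE_{\lambda,\mu}$ is irreducible, with projective image $A_4$ for the first pair in~(\ref{eq:pairs}), $S_4$ for the second, and $A_5$ for the others. The eigenvectors of a local monodromy will be called \emph{Frobenius solutions}. By irreducibility, no solution on the upper half-plane is Frobenius at two different singular points.

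With $\Theta=x(1-x)\,\dd/\dd x+\frac12\delta x$, the classical differential recurrences on the order and degree take the form
\begin{subequations}
\label{eq:ladder}
\begin{align}
\mu\,F_{\lambda,\mu+1}&=(\mu-\Theta)F_{\lambda,\mu},\label{eq:la}\\
\delta\bar\delta\,x\,F_{\lambda,\mu-1}&=4(1-\mu)\,\Theta F_{\lambda,\mu},\label{eq:lb}\\
\bar\delta\,F_{\lambda+1,\mu}&=(\bar\delta+2\Theta)F_{\lambda,\mu},\label{eq:lc}\\
\delta\,(1-x)\,F_{\lambda-1,\mu}&=(\delta-2\Theta)F_{\lambda,\mu}.\label{eq:ld}
\end{align}
\end{subequations}
They can be checked termwise, since for $j\ge1$ the coefficient of $x^j$ in $\Theta F_{\lambda,\mu}$ is $-\bar\delta(-\delta)_{2j-1}/[4^j(j-1)!\,(1-\mu)_j]$. None of $\mu$, $1-\mu$, $\delta$, $\bar\delta$ vanishes at a polyhedral pair.

\begin{lemma}
\label{lem:ladder}
Let $(\lambda_0,\mu_0)$ be polyhedral and $(\lambda,\mu)=(\lambda_0+n,\mu_0+m)$, with $n,m\in\ZZ$. There is a unique isomorphism $\Lambda_n^m$ from the solutions of $\cE_{\lambda_0,\mu_0}$ to those of $\cE_{\lambda,\mu}$ that commutes with analytic continuation and takes $F_{\lambda_0,\mu_0}$ to $F_{\lambda,\mu}$. It is a differential operator over $\QQ(x)$. It takes Frobenius solutions to Frobenius solutions, preserving their exponents modulo~$\ZZ$, and
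\begin{equation}
\label{eq:K}
\Lambda_n^m\bigl(x^{\mu_0}F_{\lambda_0,-\mu_0}\bigr)=K_n^m\,x^\mu F_{\lambda,-\mu},\qquad
K_n^m:=\frac{(-1)^n}{4^m}\,\frac{(\frac12+\mu_0+\lambda_0)_{m+n}\,(\frac12+\mu_0-\lambda_0)_{m-n}}{(\mu_0)_m\,(\mu_0+1)_m}.
\end{equation}
\end{lemma}

\begin{proof}
Compose the operators in~(\ref{eq:ladder}) along a lattice path. The continuations of $F_{\lambda_0,\mu_0}$ span the solution space, and so do those of $F_{\lambda,\mu}$. This gives everything but~(\ref{eq:K}), for which it suffices to compare leading terms at $x=0$. On a solution of exponent $\mu$, the operators in (\ref{eq:lc}) and~(\ref{eq:lb}) multiply the leading coefficient by $(\bar\delta+2\mu)/\bar\delta$ and $4\mu(1-\mu)/(\delta\bar\delta)$. These are the ratios $K_{n+1}^m/K_n^m$ and $K_n^{m-1}/K_n^m$.
\end{proof}

\section{Polyhedral Formulas}
\label{sec:formulas}

The results of \S\,\ref{sec:polys} are proved in \S\,\ref{sec:proofs}.

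\subsection{Indexed Functions and Polynomials}
\label{sec:polys}

Six coverings of the $x$-sphere will be used: one for each Platonic solid, and one more, labeled `star,' for the last pair in~(\ref{eq:pairs}). Their data are in Table~\ref{tab:cover}. Let $\chi=1-u^2$ in the star type and $\chi=1$ otherwise, and put
\[
V=\kappa\,u\,v^k,\qquad W=\chi\,w^l .
\]
The polynomial $u\chi vw$ has simple zeros, and by expansion
\begin{equation}
\label{eq:syz}
E^2=W-V,\qquad E=u\chi vw\,\bigl(V'/V-W'/W\bigr).
\end{equation}
The covering is $x=R(u):=-V/E^2=1-W/E^2$. Its degree is $2e$, where $e=\deg E$. Except in the tetrahedral type, $R(\iota/u)=R(u)$ and $E(\iota/u)\propto u^{-e}E(u)$, for the constant $\iota$ in the table.

\begin{table}[ht]
\caption{The six coverings. In the dodecahedral type, $t=u^{-1}-5u$. The zeros of $\chi vw$ nearest to the origin on the negative and positive axes are $u_-,u_+$, given approximately.}
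\label{tab:cover}
\centering\small
\begin{tabular}{llllll}
\hline
type & $k,l$ & $\kappa$ & $\iota$ & $u_-,u_+$ & polynomials\\
\hline
tet & $3,3$ & $64$ & & $-0.125,\ 1$ & $v=1-u$, \ $w=1+8u$, \ $E=1-20u-8u^2$\\[3pt]
oct & $4,3$ & $108$ & $1$ & $-0.072,\ 1$ & $v=1-u$, \ $w=1+14u+u^2$,\\
&&&&& $E=(1+u)(1-34u+u^2)$\\[3pt]
cub & $3,4$ & $256$ & $-\frac18$ & $-0.049,\ 0.125$ & $v=(1+u)(1-8u)$, \ $w=1+20u-8u^2$,\\
&&&&& $E=(1+8u^2)(1-88u-8u^2)$\\[3pt]
ico & $5,3$ & $1728$ & $-1$ & $-0.004,\ 0.090$ & $v=1-11u-u^2$, \ $w=1+228u+494u^2-228u^3+u^4$,\\
&&&&& $E=(1+u^2)(1-522u-10006u^2+522u^3+u^4)$\\[3pt]
dod & $3,5$ & $1000$ & $-\frac15$ & $-0.017,\ 0.025$ & $v=\frac18u^3(t-40)(8t^2+35t+380)$,\\
&&&&& $w=u^2(t^2+55t-155)$,\\
&&&&& $E=\frac18u^4(1+5u^2)$\\
&&&&& $\quad{}\times(8t^4-2900t^3+19695t^2-529250t-4654300)$\\[3pt]
star & $5,5$ & $64$ & $-1$ & $-0.236,\ 0.618$ & $v=1-u-u^2$, \ $w=1+4u-u^2$,\\
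&&&&& $E=(1+u^2)(1-22u-6u^2+22u^3+u^4)$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Base points, initial functions, and degrees. The Schwarz class is that of Eq.~(\ref{eq:legendre}), whose exponent differences are $\mu,\mu,2\lambda$. The first two rows belong to one family.}
\label{tab:rows}
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllrll}
\hline
type & $\lambda_0,\mu_0$ & class & $\varepsilon$ & $r_0^0$ & $D_n^m$\\
\hline
tet & $\frac13,\frac13$ & III & $0$ & $1$ & $n+2m$\\
tet & $\frac13,\frac23$ & III & $0$ & $1+2u$ & $2n+2m+1$\\
oct & $\frac13,\frac14$ & V & $0$ & $1$ & $3n+2m$\\
cub & $\frac14,\frac13$ & II & $0$ & $1$ & $4n+3m$\\
ico & $\frac13,\frac15$ & VIII & $0$ & $1$ & $6n+5m$\\
ico & $\frac13,\frac25$ & XV & $0$ & $1+7u$ & $6n+5m+1$\\
dod & $\frac15,\frac13$ & VII & $0$ & $1$ & $10n+9m$\\
dod & $\frac25,\frac13$ & XII & $0$ & $1-\frac{35}2u+\frac{35}2u^2$ & $10n+9m+2$\\
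star & $\frac25,\frac15$ & XIII & $1$ & $1$ & $5n+5m$\\
star & $\frac15,\frac25$ & XI & $-1$ & $1$ & $5n+5m$\\
\hline
\end{tabular}
\end{table}

From now on, a row of Table~\ref{tab:rows} is fixed, and $(\lambda,\mu)=(\lambda_0+n,\mu_0+m)$ with $(n,m)\in\ZZ^2$. Every polyhedral pair is of the form $(\pm\lambda,\pm\mu)$ for some row.

\begin{definition}
Near $u=0$, let $\Phi_{\lambda,\mu}(u)=E^{\lambda+\mu-1/2}F_{\lambda,\mu}(R(u))$. The \emph{polyhedral functions} $r_n^m$ and their conjugates $\bar r_n^m$ are defined by
\[
\Phi_{\lambda,\mu}=(1-\varepsilon u)^\lambda\,r_n^m,\qquad
\Phi_{\lambda,-\mu}=(1+\varepsilon u)^\lambda\,v^{-k\mu}\,\bar r_n^m .
\]
\end{definition}

In the octahedral row, these are the functions of~\cite{Maier}.

\begin{theorem}
\label{thm:structure}
{\rm(i)} The function $r_0^0$ is as listed in Table~\ref{tab:rows}, and for all $(n,m)\in\ZZ^2$,
\[
r_n^m=v^{\,k\min(\mu,0)}\;w^{\,l\min(\lambda,0)}\;\Pi_n^m ,
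\]
where $\Pi_n^m\in\QQ[u]$ equals unity at $u=0$, has only simple zeros, and is prime to $VW$. In particular, $r_n^m$ is a polynomial if and only if $n,m\ge0$.

{\rm(ii)} As $u\to\infty$, $r_n^m\sim d_n^m\,u^{D_n^m}$, with $D_n^m$ as in the table. In the two tetrahedral rows, respectively,
\[
d_n^m=(-4)^m(-32)^n\,\frac{(\frac76)_{m+n}}{(\frac13)_m(\frac43)_n},\qquad
d_n^m=2\,(-4)^m\,16^n\,\frac{(\frac13)_n(\frac56)_{m-n}}{(\frac23)_m}.
\]
In the other rows, $d_n^m=d_0^0\,K_n^m\,E_\infty^{\,n-m}(-V_\infty)^m$, multiplied by $(-\varepsilon)^n$ in the star type. Here $E_\infty,V_\infty$ are the leading coefficients of $E,V$.

{\rm(iii)} In each tetrahedral row, $\bar r_n^m$ is $(1-u)^{3\mu}$ times the function $r_n^{-m-1}$ of the other. In the remaining rows,
\[
\bar r_n^m(u)=(d_n^m)^{-1}\,(u/\iota)^{D_n^m}\,r_n^m(\iota/u).
\]
\end{theorem}

The recurrences have the same form in all rows.

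\begin{theorem}
\label{thm:recs}
Let $\vartheta=u\chi vw\,\bigl(\dd/\dd u-\frac12\delta\,W'/W\bigr)$. Then
\begin{align*}
\mu\,\Phi_{\lambda,\mu+1}&=(\mu E-\vartheta)\Phi_{\lambda,\mu},&
\delta\bar\delta\,V\,\Phi_{\lambda,\mu-1}&=4(\mu-1)\,\vartheta\Phi_{\lambda,\mu},\\
\bar\delta\,\Phi_{\lambda+1,\mu}&=(\bar\delta E+2\vartheta)\Phi_{\lambda,\mu},&
\delta\,W\,\Phi_{\lambda-1,\mu}&=(\delta E-2\vartheta)\Phi_{\lambda,\mu}.
\end{align*}
Consequently,
\begin{align*}
4\mu(\mu-1)\bigl(\Phi_{\lambda,\mu+1}-E\,\Phi_{\lambda,\mu}\bigr)+\delta\bar\delta\,V\,\Phi_{\lambda,\mu-1}&=0,\\
\bar\delta\,\Phi_{\lambda+1,\mu}-2\lambda E\,\Phi_{\lambda,\mu}+\delta\,W\,\Phi_{\lambda-1,\mu}&=0.
\end{align*}
\end{theorem}

For instance, in the first tetrahedral row,
\[
r_1^0=1-28u,\qquad r_0^1=1-14u-14u^2,\qquad r_1^1=1+78u-78u^2+728u^3 .
\]
In the first icosahedral and the first star row, respectively,
\begin{align*}
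r_0^1&=1-465u-10385u^2-2945u^3-8370u^4+682u^5,\\
r_0^1&=1-15u-5u^2-15u^3-10u^4+22u^5 .
\end{align*}

The recurrences can be solved. For $j\in\ZZ$, let
\[
C_j(\lambda,\mu;\lambda',\mu')=\sum_{h=0}^{j}f_h(\lambda,\mu)\,f_{j-h}(\lambda',\mu'),
\]
the sum being zero if $j<0$.

\begin{theorem}
\label{thm:closed}
If $n\ge0$ and $m\in\ZZ$, then
\begin{equation}
\label{eq:closed}
\Phi_{\lambda,\mu}=S_0\,\Phi_{\lambda_0,\mu_0+1}-S_1\,\Phi_{\lambda_0,\mu_0},
\end{equation}
where $\Phi_{\lambda_0,\mu_0}=(1-\varepsilon u)^{\lambda_0}r_0^0$, $\ \Phi_{\lambda_0,\mu_0+1}=(E-\vartheta/\mu_0)\Phi_{\lambda_0,\mu_0}$, and for $i=0,1$,
\[
S_i=\sum_{j=\min(m,0)}^{\lfloor(n+m+i-1)/2\rfloor}
\Bigl[K_0^i\,C_{j-i}(\lambda,\mu;-\lambda_0,-\mu_0-i)-K_n^m\,C_{j-m}(\lambda,-\mu;-\lambda_0,\mu_0+i)\Bigr](-V)^jE^{\,n+m+i-1-2j}.
\]
If $n<0$, the same holds with the right side of~{\rm(\ref{eq:closed})} multiplied by $W^n$, and with $\lambda_0,n,\lambda$ negated throughout the definitions of $S_i$ and~$K$.
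\end{theorem}

\subsection{Explicit Formulas}

\begin{theorem}
\label{thm:main}
The map $u\mapsto z=E/\sqrt W$ is a decreasing bijection of $(u_-,u_+)$ onto $(-1,\infty)$, taking $0$ to~$1$. For every row of Table~\ref{tab:rows}, all $(n,m)\in\ZZ^2$, and all nonzero $u$ in this interval,
\begin{align*}
\PP_{-\frac12\pm\lambda}^{\mu}(z)&=\frac{2^\mu}{\Gamma(1-\mu)}\,|V|^{-\mu/2}\,W^{1/4-\lambda/2}\,(1-\varepsilon u)^\lambda\;r_n^m(u),\\
\PP_{-\frac12\pm\lambda}^{-\mu}(z)&=\frac{2^{-\mu}}{\Gamma(1+\mu)}\,|\kappa u|^{\mu/2}\,v^{-k\mu/2}\,W^{1/4-\lambda/2}\,(1+\varepsilon u)^\lambda\;\bar r_n^m(u).
\end{align*}
These formulas cover every polyhedral degree and order.
\end{theorem}

\begin{proof}
By~(\ref{eq:syz}), $z^2=1-V/W$ and $\dd z/\dd u=-\kappa v^{k-1}/(2\chi w\sqrt W)$, which is negative on the interval. In every type, $u_-$ is a zero of $w$ and $u_+$ is a zero of $v$. Hence $z\to\infty$ at $u_-$, and $z\to-1$ at $u_+$. Since $1-z^{-2}=R(u)$, the formulas follow from~(\ref{eq:rep}) for small $|u|$. Both sides are analytic on $(u_-,0)$ and on $(0,u_+)$, by Theorem~\ref{thm:structure}, so they agree throughout.
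\end{proof}

Since $\mu\notin\ZZ$, the two functions in the theorem form a basis of solutions of~(\ref{eq:legendre}). The functions of the second kind are therefore also obtained, through the standard relations \cite[Chap.~III]{Erdelyi}
\[
\frac{2\sin\mu\pi}{\pi}\,\mathrm e^{-\mu\pi\mathrm i}Q_\nu^\mu=P_\nu^\mu-\frac{\Gamma(\nu+\mu+1)}{\Gamma(\nu-\mu+1)}P_\nu^{-\mu},\qquad
\frac{2\sin\mu\pi}{\pi}\,\mathrm Q_\nu^\mu=\cos(\mu\pi)\,\mathrm P_\nu^\mu-\frac{\Gamma(\nu+\mu+1)}{\Gamma(\nu-\mu+1)}\mathrm P_\nu^{-\mu}.
\]

\section{Radical Formulas and Completeness}
\label{sec:radicals}

In Schwarz class III, the parameter $u$ can be eliminated. For $z>-1$, let $\tau$ be the real cube root of $z^2-1$. Thus $\tau=\sinh^{2/3}\xi$ if $z=\cosh\xi$, and $\tau=-\sin^{2/3}\theta$ if $z=\cos\theta$. Put
\[
\rho=\sqrt{1-\tau+\tau^2},\qquad Y=\tfrac13\Bigl(z/\rho+\sqrt{2-\tau+2\rho}\,\Bigr).
\]

\begin{theorem}
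\label{thm:tet}
In both tetrahedral rows, for all $(n,m)\in\ZZ^2$ and all $z>-1$, $z\ne1$,
\[
\PP_{-\frac12\pm\lambda}^{\mu}(z)=\frac{2^\mu}{\Gamma(1-\mu)}\,|z^2-1|^{-\mu/2}\,Y^{3(\lambda+\mu-1/2)}\;r_n^m\Bigl(\frac{1-Y^2}{8Y^2}\Bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $w=Y^{-2}$. With $y=3/\sqrt w$, the relation $z=E/w^{3/2}$ becomes $y^4-6y^2-8zy-3=0$. This has exactly one positive root, because $y^3-6y-3/y$ is increasing for $y>0$. Since $(z/\rho)^2=1+\tau$, the quartic equals
\[
(y^2+2\tau-1)^2-4(zy/\rho+\rho)^2 .
\]
Its factor $y^2-2zy/\rho+2\tau-1-2\rho$ has a negative constant term, as $4\rho^2=(2\tau-1)^2+3$. The larger root of that factor, which is $3Y$, is therefore the positive root.
\end{proof}

Together with Maier's formulas for classes II and~V, this accounts for all the families that have radical expressions.

\begin{theorem}
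\label{thm:radicals}
Every nonzero solution of~{\rm(\ref{eq:legendre})} is algebraic over $\CC(z)$, of degree exactly $24$ in classes {\rm II} and~{\rm III}, $48$ in class~{\rm V}, and $120$ in the six icosahedral classes. In the latter, no nonzero solution can be built from $z$ and constants by arithmetic operations, radicals, exponentials, logarithms, and quadratures.
\end{theorem}

\begin{proof}
The Wronskian is a multiple of $1/(1-z^2)$, so the monodromy group $G$ lies in $SL(2,\CC)$. By Schwarz's theorem its projective image is $A_4$, $S_4$, or $A_5$, respectively. A lift of an involution has square $-I$, so $G$ has order $24$, $48$, or $120$. No element of finite order in $SL(2,\CC)$, other than $I$, fixes a nonzero vector. Hence $G$ permutes the branches of any nonzero solution simply transitively, which gives the degrees. In the icosahedral classes $G$ is not solvable, whereas a function built by the listed operations has a solvable monodromy group~\cite{Khovanskii}.
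\end{proof}

In the next theorem, `elementary' has Liouville's meaning: lying in a finite tower of algebraic, exponential, and logarithmic extensions of $\CC(z)$. The theorem is in essence a corollary of results of Kimura and Chebyshev. It shows that no formulas remain to be found.

\begin{theorem}
\label{thm:complete}
For $\nu,\mu\in\CC$, the function $P_\nu^\mu$ is elementary if and only if {\rm(a)}~$\nu\in\ZZ$; or {\rm(b)}~$\mu\in\frac12+\ZZ$; or {\rm(c)}~$\nu+\mu$ or $\mu-\nu-1$ is a non-negative integer; or {\rm(d)}~$(\nu+\frac12,\mu)$ is polyhedral.
\end{theorem}

\begin{proof}
Formulas in cases (a) and~(b) are given in \cite[\S\,8]{Maier}. In case~(c), the series in~(\ref{eq:rep}) terminates for one sign of $\lambda$. Case~(d) is Theorem~\ref{thm:main}.

Suppose that none of the four holds, so that in particular $P_\nu^\mu\not\equiv0$. Kimura's theorem~\cite{Kimura}, for the exponent differences $\mu,\lambda,\frac12$, says that $\cE_{\lambda,\mu}$ has a nonzero Liouvillian solution only if $(\lambda,\mu)$ is polyhedral or one of $\lambda$, $\mu$, $\lambda\pm\mu$ lies in $\frac12+\ZZ$. So if $P_\nu^\mu$ is elementary, we may assume after changing the sign of $\lambda$ that $\delta=\nu+\mu$ is an integer. It is negative, and $2\nu\notin\ZZ$. Apply the classical relation
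\[
\bigl[(z^2-1)^{-\mu/2}P_\nu^\mu\bigr]'=(z^2-1)^{-(\mu+1)/2}P_\nu^{\mu+1}
\]
$-\delta$ times. The result is a nonzero multiple of $\omega=(z^2-1)^\nu$, which thus has an elementary antiderivative.

If $\nu$ is rational, this contradicts Chebyshev's theorem on binomial integrals~\cite{Ritt}, which here requires $2\nu\in\ZZ$. If not, $\omega$ is transcendental over $\CC(z)$. Liouville's theorem~\cite{Rosenlicht} gives $\omega=A_0'+\sum c_iA_i'/A_i$, with $c_i\in\CC$ and $A_i\in\CC(z,\omega)$. Expanding in powers of $\omega$ and comparing the terms of degree one, we find $\omega=(f\omega)'$ with $f\in\CC(z)$. That is, $f'+2\nu zf/(z^2-1)=1$. Locally, this forces $f$ to have no finite poles and to vanish at $\pm1$. If its degree is $j\ge2$, the left side grows like a nonzero multiple of $(j+2\nu)z^{j-1}$, a contradiction.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:polys}}
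\label{sec:proofs}

By~(\ref{eq:syz}),
\begin{equation}
\label{eq:Rprime}
u\chi vw\,R'=E\,R(1-R),\qquad\text{so that}\qquad
\vartheta\bigl[E^\delta y(R)\bigr]=E^{\delta+1}\,(\Theta y)(R).
\end{equation}
The second identity converts (\ref{eq:ladder}) into Theorem~\ref{thm:recs}. The first shows that $R$ is ramified only above $0,1,\infty$. Above $0$ lie the zeros of $v$, with multiplicity $k$, and the simple point $u=0$. Above $1$ lie the zeros of $w$, with multiplicity $l$, and in the star type the simple points $u=\pm1$. Above $\infty$ lie the zeros of $E$, with multiplicity~$2$. Finally, $u=\infty$ is a simple point, above $1$ in the tetrahedral type and above $0$ in the others.

Consider the \emph{lifted equation}, whose solutions are the functions $E^\delta y(R(u))$, with $y$ solving $\cE_{\lambda,\mu}$. Such a solution will be called Frobenius at a point $q$ if the corresponding branch $y$ is Frobenius at $R(q)$. At a finite point where $VW\ne0$, including any zero of $E$, the lifted equation has holomorphic solutions of orders $0$ and $1$. At a zero of $v$ its Frobenius solutions have orders $0$ and $k\mu$, and at a zero of $w$ they have orders $0$ and $l\lambda$. These orders are integers, so all local solutions are meromorphic there.

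\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\emph{Rationality in the Platonic types.} When $\chi=1$, the solutions continue meromorphically along all paths in $\CC\setminus\{0\}$. The fundamental group of this domain is generated by a small loop around $0$, which fixes $\Phi_{\lambda,\mu}$. Hence $\Phi_{\lambda,\mu}$ is meromorphic in $\CC$. It has polynomial growth and rational Taylor coefficients, so it belongs to $\QQ(u)$.

Being single-valued, it is Frobenius at $u=\infty$. It therefore grows like $u^{e\delta}$ or $u^{e\delta-\mu}$, or in the tetrahedral type, like $u^{2\delta}$ or $u^{2\delta-\lambda}$. Exactly one of the two exponents is an integer, and it is $D_n^m$. It is $2\delta-\lambda$ in the first row, $2\delta$ in the second, and $e\delta-\mu$ in the other Platonic rows. If $\lambda,\mu>0$ there are no finite poles. So $r_0^0$ is a polynomial of degree $D_0^0\le2$, and the tabulated entries are the first terms of its defining series.

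\emph{Rationality in the star type.} Vid\=unas \cite[\S\,2.3]{Vidunas} proved that
\[
{}_2F_1\bigl(-\tfrac1{20},\tfrac7{20};\tfrac45;V/W\bigr)=(1-u)^{7/20}(1+u)^{-1/20}w^{-1/4},
\]
his variable being $-u$. By Pfaff's transformation, this says that $\Phi_{2/5,1/5}=(1-u)^{2/5}$. The substitution $u\mapsto(u-1)/(u+1)$ takes $V$ and $W$ to $-64W/(1+u)^{12}$ and $-64V/(1+u)^{12}$. Hence it takes $R$ to $1-R$, and $E$ to a multiple of $E/(1+u)^6$. As $6\delta=\frac35$, it follows that $(1+u)^{3/5}(1+u)^{-2/5}$ solves the lifted equation of the pair $(\frac15,\frac25)$. This solution is holomorphic at $0$, so $\Phi_{1/5,2/5}=(1+u)^{1/5}$.

Theorem~\ref{thm:recs} now gives $r_n^m\in\QQ(u)$ in both rows. Thus $\Phi_{\lambda,\mu}$ is Frobenius at $u=\pm1,\infty$, and its exponents there are known modulo $\ZZ$, which determines them. They are $\lambda$ at $u=\varepsilon$ and $0$ at $u=-\varepsilon$, and the growth at infinity is $u^{6\delta-\mu}$. So $r_n^m$ is finite and nonzero at $\pm1$, and grows like $u^{6\delta-\mu-\lambda}=u^{D_n^m}$.

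\emph{Exact orders.} We claim that $\Phi_{\lambda,\mu}$ is not Frobenius at any zero of $vw$. Its logarithmic derivative is rational. So each of the $2e$ points of a generic fiber of $R$ determines a line of local solutions of $\cE_{\lambda,\mu}$, and these lines make up the orbit of $\CC F_{\lambda,\mu}$ under the projective monodromy group $\bar G$. The stabilizer of $\CC F_{\lambda,\mu}$ is cyclic and contains the local monodromy at $0$, of order $k$. In each type, a cyclic subgroup of $\bar G$ of order $k$ is maximal among the cyclic subgroups. The orbit therefore has $|\bar G|/k$ elements, which is $4,6,8,12,20,12$ in the six types. This equals $2e$, so the $2e$ lines are distinct. At a zero of $vw$, the local monodromy moves each adjacent sheet to a different one, and so cannot fix its line. This proves the claim.

Consequently $\Phi_{\lambda,\mu}$ has order exactly $\min(0,k\mu)$ at each zero of $v$, and $\min(0,l\lambda)$ at each zero of~$w$. Where $VW\ne0$, its zeros are simple. This completes~(i).

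\emph{Behavior at infinity.} Outside the tetrahedral type, we have seen that the branch of $F_{\lambda_0,\mu_0}$ near $u=\infty$ is $c\,x^{\mu_0}F_{\lambda_0,-\mu_0}$, for some $c\ne0$. By Lemma~\ref{lem:ladder},
\begin{equation}
\label{eq:atinf}
\Phi_{\lambda,\mu}=c\,K_n^m\,E^\delta R^\mu F_{\lambda,-\mu}(R)\qquad\text{near }u=\infty .
\end{equation}
Hence $\Phi_{\lambda,\mu}/\Phi_{\lambda_0,\mu_0}\sim K_n^mE^{n-m}(-V)^m$, which is~(ii). Replacing $u$ by $\iota/u$ in~(\ref{eq:atinf}) gives
\[
\Phi_{\lambda,\mu}(\iota/u)\propto u^{\mu-e\delta}\,v^{k\mu}\,\Phi_{\lambda,-\mu}(u),
\]
or equivalently $r_n^m(\iota/u)\propto u^{-D_n^m}\,\bar r_n^m(u)$. Since $\bar r_n^m(0)=1$, (iii) follows.

In the tetrahedral type, (iii) is immediate from the definition. As $u\to\infty$, (\ref{eq:Rprime}) shows that $\vartheta\Phi_{\lambda,\mu}/(E\Phi_{\lambda,\mu})$ tends to $\frac12\delta-\lambda=-\frac12\bar\delta$ in the first row, and to $\frac12\delta$ in the second. Also $E\sim-8u^2$ and $W\sim512u^3$. Theorem~\ref{thm:recs} then gives, respectively,
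\[
\frac{d_n^{m+1}}{d_n^m}=-\frac{4(\delta+1)}\mu,\quad\frac{d_n^m}{d_{n-1}^m}=-\frac{32\,\delta}\lambda;
\qquad\qquad
\frac{d_n^{m+1}}{d_n^m}=-\frac{4(1-\bar\delta)}\mu,\quad\frac{d_{n+1}^m}{d_n^m}=-\frac{16\,\lambda}{\bar\delta}.
\]
The expressions in~(ii) satisfy these relations and have the correct initial values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $n\ge0$. Write $y=F_{\lambda,\mu}$ and $\tilde y=K_n^mx^\mu F_{\lambda,-\mu}$, and let $y_i,\tilde y_i$ be the same functions at $(n,m)=(0,i)$. By (\ref{eq:la}) and~(\ref{eq:lb}), the span of $y_0,y_1$ over $\QQ[x,x^{-1}]$ is stable under $x(1-x)\,\dd/\dd x$. By (\ref{eq:la})--(\ref{eq:lc}), it contains $y$. So $y=s_0y_1-s_1y_0$ for Laurent polynomials $s_0,s_1$, and by Lemma~\ref{lem:ladder}, also $\tilde y=s_0\tilde y_1-s_1\tilde y_0$. From (\ref{eq:la}) and Abel's formula,
\[
y_1\tilde y_0-\tilde y_1y_0=\mu_0^{-1}x(1-x)\,(y_0\tilde y_0'-y_0'\tilde y_0)=x^{\mu_0}(1-x)^{\lambda_0}.
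\]
Cramer's rule and Euler's transformation therefore give
\[
s_i=\frac{y\tilde y_i-\tilde yy_i}{x^{\mu_0}(1-x)^{\lambda_0}}
=K_0^i\,x^iF_{\lambda,\mu}F_{-\lambda_0,-\mu_0-i}-K_n^m\,x^mF_{\lambda,-\mu}F_{-\lambda_0,\mu_0+i}.
\]
The coefficient of $x^j$ on the right is the bracket in $S_i$. Every solution of $\cE_{\lambda,\mu}$ is $O(|x|^{\delta/2})$ at infinity, so the middle expression is $O(|x|^{(n+m+i-1)/2})$. The series thus terminates where stated. Setting $x=R(u)$ and multiplying by $E^\delta$ yields~(\ref{eq:closed}).

If $n<0$, apply the same argument at the base point $(-\lambda_0,\mu_0)$, and use $\Phi_{\lambda,\mu}=W^\lambda\Phi_{-\lambda,\mu}$.
\end{proof}

\section{Zeros of the Polyhedral Polynomials}
\label{sec:zeros}

\subsection{The Limiting Distribution}

Fix a row of Table~\ref{tab:rows}. Let $(n,m)$ run through a sequence along which $\lambda$ and $\mu$ keep their signs, and
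\[
N:=|\lambda|+|\mu|\to\infty,\qquad|\lambda|/N\to a,\qquad|\mu|/N\to b .
\]
Either of $a,b$ may be zero. Put $\eta=\sqrt{a^2x+b^2(1-x)}$, with $\operatorname{Re}\eta\ge0$, and
\[
g(x)=\frac b2\log\Bigl|\frac{\eta-b}{\eta+b}\Bigr|-\frac a2\log\Bigl|\frac{\eta-a}{\eta+a}\Bigr|
\quad(a\ne b),\qquad
g(x)=\frac14\log\Bigl|\frac x{1-x}\Bigr|\quad(a=b).
\]
The function $g$ is continuous on the $x$-sphere, apart from the singularities $\frac b2\log|x|$ and $-\frac a2\log|1-x|$. It vanishes at $\infty$ and wherever $\eta^2\le0$. Elsewhere it is harmonic, with
\[
2\,\partial_xg=\frac{\eta}{2x(1-x)},
\]
where $\partial_x$ is the complex derivative. In particular, $g\le0$ on $(-\infty,0)$ and $g\ge0$ on $(1,\infty)$.

Let $\mathcal G$ be the zero set of $g\circ R$ on the $u$-sphere. It is a finite graph with analytic edges, and the components of its complement will be called \emph{faces}. The points above $x=0,1$ will be called \emph{marked}.

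Each face contains exactly one marked point. It contains at least one, by the maximum principle. For uniqueness, tile the $u$-sphere by the triangles that lie above the two half-planes. Where $g<0$, the corner above $0$ of the ambient triangle is a locally constant function of position, because $g\ge0$ on $(1,\infty)$. Where $g>0$, the same is true of the corner above~$1$.

A marked point, or its face, is \emph{exceptional} if $\Phi_{\lambda,\mu}$ is Frobenius there and belongs to the larger of the two exponents of $\cE_{\lambda,\mu}$. By \S\,\ref{sec:proofs}, the exceptional points are as follows:
\begin{itemize}
\item $u=0$, if $\mu<0$;
\item $u=\infty$, if $\lambda>0$ in the first row, if $\lambda<0$ in the second, and if $\mu>0$ in the others;
\item in the star type, $u=\varepsilon$ if $\lambda>0$, and $u=-\varepsilon$ if $\lambda<0$.
\end{itemize}

\begin{theorem}
\label{thm:zeros}
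Let $\sigma_N$ assign mass $1/N$ to each zero of $\Pi_n^m$.

{\rm(i)} The measures $\sigma_N$ converge weakly on the $u$-sphere to the measure
\[
\frac1{2\pi}\,\Bigl|\frac{\eta\,\dd x}{x(1-x)}\Bigr|,\qquad x=R(u),
\]
restricted to the edges of $\mathcal G$ that do not border an exceptional face.

{\rm(ii)} Any neighborhood of $\mathcal G$ contains all the zeros of $\Pi_n^m$, once $N$ is sufficiently large.
\end{theorem}

In a Platonic type, $t\mapsto R(t^k)$ is the quotient by the rotation group of the solid. The vertices lie above $0$, and the face centers above $1$. If $b=0$, the zero set of $g$ is $[-\infty,0]$, so $\mathcal G$ lifts to the edge graph of the solid. If $0<b<a$, it consists of the ray $x\le b^2/(b^2-a^2)$ and a loop from the end of the ray that separates $0$ from $1$. The lift is then the edge graph of the truncated solid. The truncation reaches the midpoints of the edges when $a=b$, and the graph becomes that of the dual solid when $a=0$.

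\subsection{Proof of Theorem~\ref{thm:zeros}}

On the half-plane $\operatorname{Im}x>0$, let $y_0$ and $y_1$ now denote the Frobenius solutions of $\cE_{\lambda,\mu}$ that belong to the larger exponents at $x=0$ and $x=1$. Since $\lambda,\mu$ keep their signs, they may be taken to be the images under $\Lambda_n^m$ of two fixed solutions of $\cE_{\lambda_0,\mu_0}$. Let $p_0,p_1$ correspond to them by~(\ref{eq:py}).

\begin{lemma}
\label{lem:wkb}
The functions $p_0,p_1$ have no zeros in $\operatorname{Im}x>0$. Locally uniformly there,
\[
\frac1N\frac{\dd\log p_0}{\dd x}\to2\,\partial_xg,\qquad
\frac1N\frac{\dd\log p_1}{\dd x}\to-2\,\partial_xg,\qquad
\frac1N\log\Bigl|\frac{p_0}{p_1}\Bigr|\to2g .
\]
\end{lemma}

\begin{proof}
Put $z=\tanh\xi$. Then $x=-1/\sinh^2\xi$ maps the half-strip $\operatorname{Re}\xi>0$, $0<\operatorname{Im}\xi<\pi/2$ conformally onto the half-plane. With primes denoting $\xi$-derivatives, (\ref{eq:legendre}) becomes
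\begin{equation}
\label{eq:U}
p''=Up,\qquad U=\mu^2+(\lambda^2-\tfrac14)\,\frac x{1-x},\qquad
\frac U{N^2}\to\hat U:=\frac{\eta^2}{1-x}.
\end{equation}
The solution $p_0$ decays like $\mathrm e^{-|\mu|\xi}$. Integrating $(\overline{p_0}\,p_0')'$ along a horizontal ray, as in Hille's Green transform~\cite{Hille}, gives
\begin{equation}
\label{eq:green}
-\overline{p_0(\xi)}\,p_0'(\xi)=\int_0^\infty\bigl(|p_0'|^2+U|p_0|^2\bigr)(\xi+t)\,\dd t .
\end{equation}
Throughout the half-strip, $\operatorname{Im}U$ is nonzero and has the sign of $\lambda^2-\frac14$. Hence $p_0$ has no zeros, and $h=-p_0'/(Np_0)$ has an imaginary part of that sign. By Montel's theorem, the functions $h$ form a normal family. They satisfy $h^2-h'/N=U/N^2$. The limit $\infty$ is impossible, as one sees by writing this equation for $1/h$. So every limit is $\pm\sqrt{\hat U}$, the root being the principal one.

If $a>0$, then $\operatorname{Im}h>0$ for large $N$, and $\operatorname{Im}\sqrt{\hat U}>0$. If $a=0$, then $\hat U=1$, and for large $N$ we have $\operatorname{Re}U>0$ on any fixed ray, so that $\operatorname{Re}h>0$ by~(\ref{eq:green}). In either case $h\to\sqrt{\hat U}$. Since $\dd\xi=-\dd x/(2x\sqrt{1-x})$, this is the first limit. The claims about $p_1$ follow from the symmetry $x\mapsto1-\bar x$, $\lambda\leftrightarrow\mu$.

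The gradient of $N^{-1}\log|p_0/p_1|-2g$ thus tends to zero, and only an additive constant remains to be found. The Frobenius solutions at $x=\infty$ correspond to the even and odd functions of $\xi$. By Lemma~\ref{lem:ladder}, $p_j=\alpha_je_++\beta_je_-$, where one of $e_\pm$ is even and the other odd, and the $\alpha_j,\beta_j$ do not depend on $(n,m)$. By irreducibility, these four constants are nonzero. Put $\|p\|_\xi=|p(\xi)|+|p'(\xi)|/N$. Then
\[
\|p_j\|_0=|\alpha_j|\,\|e_+\|_0+|\beta_j|\,\|e_-\|_0 ,
\]
so $\|p_0\|_0/\|p_1\|_0$ is bounded above and below. For $|\xi|\le1$ we have $U=O(N^2)$, and Gronwall's inequality gives $\bigl|\log(\|p\|_\xi/\|p\|_0)\bigr|\le CN|\xi|$ for an absolute constant $C$. At a fixed $\xi$ in the half-strip, $\|p_j\|_\xi/|p_j(\xi)|$ is bounded, by the first two limits. Therefore
\[
\limsup N^{-1}\bigl|\log|p_0/p_1|\bigr|\le2C|\xi| .
\]
As $\xi\to0$, also $g\to g(\infty)=0$. The third limit follows.
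\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}{\rm(i)}]
Let $p=V^{-\mu/2}W^{1/4-\lambda/2}\Phi_{\lambda,\mu}$, which is a solution of~(\ref{eq:legendre}). Let $s=-1$ on the exceptional faces and points, and $s=1$ on the others.

On a triangle above the upper half-plane, $p$ is proportional to $\gamma_0p_0+\gamma_1p_1$, where by Lemma~\ref{lem:ladder} the constants $\gamma_0,\gamma_1$ do not depend on $(n,m)$. Where $g<0$, Lemma~\ref{lem:wkb} shows that the second term dominates exponentially, unless $\gamma_1=0$. That happens exactly when the face is exceptional. Where $g>0$, the two terms exchange roles. The remaining triangles are handled by complex conjugation. Hence
\begin{equation}
\label{eq:ae}
\frac1N\frac{\dd\log p}{\dd u}\to2\,\partial_u\bigl(s\,|g\circ R|\bigr)\qquad\text{almost everywhere.}
\end{equation}

At a marked point $q$ of multiplicity $j$, the exponent of $p$ is $\rho_q=-sj|\mu|/2$ if $R(q)=0$, and $\rho_q=j(\frac14-s|\lambda|/2)$ if $R(q)=1$. By Theorem~\ref{thm:structure}, $p$ is a constant times $\Pi_n^m\prod_{q\ne\infty}(u-q)^{\rho_q}$. Let $\hat\rho_q=\lim\rho_q/N$, and put
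\[
H=s\,|g\circ R|-\sum_{q\ne\infty}\hat\rho_q\log|u-q| .
\]
The logarithmic singularities cancel. So $H$ is continuous on $\CC$ and harmonic off $\mathcal G$, and its gradient is locally integrable. Since $\deg\Pi_n^m=-\sum_q\rho_q$, the sum including $q=\infty$, we also have $H=M\log|u|+O(1)$ at infinity, where $M=\lim N^{-1}\deg\Pi_n^m$.

By~(\ref{eq:ae}), the Cauchy transforms $\int(u-\zeta)^{-1}\dd\sigma_N(\zeta)$ tend to $2\,\partial_uH$ almost everywhere. The masses are bounded, so the transforms are bounded in $L^{3/2}_{\rm loc}$, and therefore converge in $L^1_{\rm loc}$. Applying $\pi^{-1}\bar\partial_u$ shows that $\sigma_N\to\Delta H/(2\pi)$ as distributions. The limit is a positive measure, and the growth of $H$ shows that its mass is $M$. No mass is lost at infinity, so the convergence is weak on the sphere.

As $H$ is continuous, the limit has no atoms. On an edge whose two sides have signs $s,s'$, the jump of the normal derivative gives it the density $(s+s')\,|\nabla(g\circ R)|/(2\pi)$. Positivity excludes $s=s'=-1$. The density is thus zero on an edge that borders an exceptional face, and is the stated one on every other edge.
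\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}{\rm(ii)}]
It suffices to show that zeros cannot accumulate, along any subsequence, at a point $q\notin\mathcal G$.

Suppose first that $q$ is not marked, and that zeros $u_N$ tend to $q$. Then $\xi$ is a local coordinate at $q$, and $\hat U\neq0$ there. By the Liouville--Green theorem \cite[Chap.~6, \S\,11]{Olver}, Eq.~(\ref{eq:U}) has solutions $U^{-1/4}\mathrm e^{\pm\zeta}(1+O(1/N))$ on a fixed small neighborhood of $q$, where $\zeta=\int_{u_N}\sqrt U\,\dd\xi$. These asymptotics may be differentiated. Since $p(u_N)=0$, $p$ is proportional to
\[
U^{-1/4}\bigl[\mathrm e^{\zeta}(1+O(1/N))-\mathrm e^{-\zeta}(1+O(1/N))\bigr].
\]
So $p'/(Np)$ tends to opposite branches of $\sqrt{\hat U}$ on the two sides of the level curve of $g\circ R$ through $q$. This contradicts~(\ref{eq:ae}), according to which the limit near $q$ is a single branch.

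Now let $q$ be marked, of multiplicity $j$. By the symmetry used above, we may suppose that $R(q)=0$, and then $b>0$. By what was just shown, a small annulus around $q$ is eventually free of zeros. The Cauchy transforms are then locally uniformly bounded in it, so the convergence in~(\ref{eq:ae}) is locally uniform there. Thus $\phi=p'/p$ satisfies $\phi/N\to s\sqrt{\hat U}$. From $\phi^2+\phi'=U$,
\[
\phi-s\sqrt U=-\frac{\phi'}{\phi+s\sqrt U}\longrightarrow-\frac{\hat U'}{4\hat U}.
\]
Integrate with respect to $\dd\xi=-\dd x/(2x\sqrt{1-x})$ around a circle in the annulus. The right side contributes nothing, as $\hat U$ is holomorphic and nonzero inside the circle. Since $\sqrt U=|\mu|$ at $q$,
\[
\frac1{2\pi\mathrm i}\oint\dd\log p=-\frac{sj|\mu|}2+o(1)=\rho_q+o(1).
\]
The left side is $\rho_q$ plus the number of zeros inside the circle. That number is therefore eventually zero.
\end{proof}

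\begin{thebibliography}{99}

\bibitem{Ebisu} A.~Ebisu, Three term relations for the hypergeometric series, Funkcial. Ekvac. 55 (2012), 255--283.

\bibitem{Erdelyi} A.~Erd\'elyi et al., \emph{Higher Transcendental Functions}, Vol.~I, McGraw--Hill, 1953.

\bibitem{Hille} E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.

\bibitem{Kaneko} M.~Kaneko, On modular forms of weight $(6n+1)/5$ satisfying a certain differential equation, in \emph{Number Theory}, Dev. Math. 15, Springer, 2006, 97--102.

\bibitem{Khovanskii} A.~Khovanskii, \emph{Topological Galois Theory}, Springer, 2014.

\bibitem{Kimura} T.~Kimura, On Riemann's equations which are solvable by quadratures, Funkcial. Ekvac. 12 (1969), 269--281.

\bibitem{Klein} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.

\bibitem{Maier} R.~S. Maier, Associated Legendre functions and spherical harmonics of fractional degree and order, Constr. Approx. 48 (2018), 235--281; arXiv:1702.08555.

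\bibitem{MFR} A.~Mart\'{\i}nez-Finkelshtein and E.~A. Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, Comm. Math. Phys. 302 (2011), 53--111; arXiv:0902.0193.

\bibitem{OY} H.~Ochiai and M.~Yoshida, Polynomials associated with the hypergeometric functions with finite monodromy groups, Internat. J. Math. 15 (2004), 629--649.

\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Ritt} J.~F. Ritt, \emph{Integration in Finite Terms}, Columbia University Press, 1948.

\bibitem{Rosenlicht} M.~Rosenlicht, Integration in finite terms, Amer. Math. Monthly 79 (1972), 963--972.

\bibitem{Schwarz} H.~A. Schwarz, Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt, J. Reine Angew. Math. 75 (1873), 292--335.

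\bibitem{Vidunas} R.~Vid\=unas, Darboux evaluations of algebraic Gauss hypergeometric functions, Kyushu J. Math. 67 (2013), 249--280; arXiv:math/0504264.

\end{thebibliography}

\end{document}
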